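\documentclass[reqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CK}{{\mathcal K}}
\newcommand{\CQ}{{\mathcal Q}}
\newcommand{\CT}{{\mathcal T}}
\newcommand{\CV}{{\mathcal V}}
\newcommand{\CX}{{\mathcal X}}
\newcommand{\CY}{{\mathcal Y}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\bth}{{\boldsymbol\theta}}
\newcommand{\ga}{\gamma}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\rf}[1]{(\ref{#1})}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{propn}{Proposition}
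\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}

\begin{document}
\title{Oscillation theory for the Baxter equation.\\
Fock space structure and continuum limit of the\\ lattice sinh--Gordon spectrum.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Motivation}

For an integrable model with non--compact target space, separation of variables
produces a criterion. A function $t(u)$ is an eigenvalue of the transfer matrix when the
Baxter equation has a solution with prescribed analytic properties. Such a criterion
does not say how many eigenvalues there are or how they are labelled. Nor does it
allow one to follow a given state while a cutoff is removed.

For separable Schr\"odinger equations the labels come from the oscillation theorems of
Sturm and Klein, see \cite{Vo}. There is exactly one eigenfunction for each choice of the
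numbers of nodes in the separated variables. We shall prove a theorem of this kind for
the Baxter equation of the sinh--Gordon model, and use it to control the continuum limit.

\subsection{The sinh--Gordon spectrum on the lattice and in the continuum}

Bytsko and Teschner \cite{BT} obtained the criterion for the lattice sinh--Gordon model
with an odd number $N$ of sites. Their conjectures on the spectrum of the operator
$\mathsf B(u)$, on which its sufficiency rested, were proved by Derkachov, Kozlowski and
Manashov \cite{DKM}. It was also observed in \cite{BT} that the formal continuum limit
leads to the vacuum Q--function of Zamolodchikov and Lukyanov \cite{Za,Lu}, provided
one assumes that the Q--function has no zeros in the physical strip.

The work closest to the present one is that of Teschner \cite{T}. He converted the
criterion into a nonlinear integral equation, coupled to Bethe equations for the
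possibly complex zeros in the strip, and took the continuum limit of these equations.
For real zeros he showed that the continuum equations are uniquely solvable at large
volume. He also showed that the zeros are real once the integral term is dropped.
Reality of the zeros for the exact equations, and the continuation of the solutions to all
volumes, were left as conjectures \cite[Conjecture~1 and Section~3.3]{T}. They are taken
for granted in later applications such as \cite{BS}. The integral equation without zeros
is well understood \cite{FKS,HR}, and its solution is the input for recent work on
Lukyanov's integrals \cite{Wa}.

We prove the following statements, which to our knowledge are new.
\begin{itemize}
\item[(A)] On the lattice, the zeros of the Q--functions in the physical strip are real
and simple. Counting them between consecutive zeros of $t(u)$ gives a \emph{bijection}
from the solutions of the conditions of \cite{BT} onto $(\BZ^{\geq0})^N$
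(Theorem~\ref{main}).
\item[(B)] In the continuum, at every volume, the zeros are again real and simple, and
there is exactly one Q--function for each bosonic Fock state (Theorem~\ref{cont}).
This settles the two conjectures of \cite{T} just mentioned.
\item[(C)] For every Fock state, the renormalized lattice Q--function converges to the
continuum one (Theorem~\ref{limit}). In particular there is exactly one nodeless lattice
state, and it converges to the function of \cite{Za,Lu}.
\end{itemize}
These theorems concern functional equations, and their proofs use no operator theory.
The results of \cite{BT,DKM} are needed to read (A) as a statement about the transfer matrix.

Several tools are classical. The orthogonality relations in Section~\ref{OSC} are those
of multipoint Pad\'e approximation \cite{GL}. The non--degeneracy argument is modelled on
right--definite multiparameter problems \cite{Vo}, and the passage from local to global
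invertibility is that of Hadamard and Caccioppoli. The zero count in
Section~\ref{CONT} is of Hermite--Biehler type.

\subsection{Plan of the paper}

Section~\ref{LAT} recalls the quantization conditions, brings the Baxter equation into
a real form and states the result for the lattice. Section~\ref{OSC} proves an
oscillation theorem for Baxter equations with an arbitrary positive weight.
It is applied to the lattice model in Section~\ref{DUAL}. Section~\ref{CONT} treats
the continuum model and Section~\ref{LIM} the continuum limit. Section~\ref{OUT}
summarizes the results and lists what remains open. Three technical lemmas are proved in
the Appendices.

\section{Lattice sinh--Gordon model}\label{LAT}

\subsection{Definition of the model}

Let $b\in(0,1)$, $s\in\BR$ and $N=2\ell+1$. We shall use the notation
\begin{equation}
\eta=\tfrac12(b+b^{-1}),\quad \de=\eta-b,\quad \sigma=s+i\eta,\quad
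\theta=\frac{\pi u}{2\eta},\quad \vs=\frac{\pi s}{2\eta},\quad
f^*(u)=\overline{f(\bar u)} .
\end{equation}
Each site carries a copy of $L^2(\BR)$ with $[\mathsf p,\mathsf x]=(2\pi i)^{-1}$. Put
$\mathsf e_\pm=2e^{\pm\pi b\mathsf x}\cosh\pi b(\mathsf p\mp s)\,e^{\pm\pi b\mathsf x}$.
The transfer matrix of \cite{BT} is
\[
\mathsf T(u)=\operatorname{tr}\mathsf L_N(u)\cdots\mathsf L_1(u),\qquad
\mathsf L(u)=e^{-\pi bs}\begin{pmatrix}\mathsf e_+&-2i\sinh\pi b(u+\mathsf p)\\
-2i\sinh\pi b(u-\mathsf p)&\mathsf e_-\end{pmatrix}.
\]
For odd $N$ its eigenvalues belong to the complexification $\CT_\BC$ of the
$N$--dimensional space
\begin{equation}
\CT=\operatorname{span}_\BR\{e^{2\pi bku}:\ k\in\BZ,\ |k|\leq\ell\}.
\end{equation}

\subsection{Quantization conditions}

Let $d(u)=a(-u)=2e^{-\pi bs}\cosh\pi b(u+s+\frac{ib}2)$. Let $\Upsilon$ consist of the
points $-s+i(\eta+nb+mb^{-1})$, $n,m\in\BZ^{\geq0}$, counted with multiplicity.
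The function $D_\sigma$ is defined in Appendix~\ref{SF}. Consider the conditions
\begin{equation}\label{cond}
\left[\;\begin{aligned}
{\rm(i)}\;\;&q\text{ is meromorphic, with poles of order at most $N$ in }\pm\Upsilon,\\
{\rm(ii)}\;\;&e^{\mp i\pi N\sigma u}q(u)\to c_\pm\neq0\text{ as $u\to\infty$ in closed
subsectors of }\pm\Re u>0,\\
{\rm(iii)}\;\;&t(u)q(u)=a(u)^Nq(u-ib)+d(u)^Nq(u+ib),\\
{\rm(iv)}\;\;&q(u+i\eta)q(u-i\eta)+q(u+i\de)q(u-i\de)=D_\sigma(u)^{-N}.
\end{aligned}\;\right]
\end{equation}
The main result of \cite[Section 6.1]{BT}, completed by \cite{DKM}, is that
\emph{$t\in\CT_\BC$ is an eigenvalue of $\mathsf T(u)$ if and only if \rf{cond} has a
solution $q$.} The function called $q_t$ there is $e^{-i\pi N(u^2+\sigma^2+\eta^2)/2}q$.
The constants $c_\pm$ are not displayed in \cite{BT}. They have to be allowed for, since
(iv) forces $c_\pm^2=\frac12$.

\subsection{Real form of the Baxter equation}\label{REAL}

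In this subsection $b$ is any positive number, because we shall also apply it to $b^{-1}$.
The following normalizing factor is essentially that of \cite{T,BT2}. It is built from a
special function introduced in \cite{BMS}.

\begin{lem}\label{Xi}
There is a meromorphic function $\Xi$, invariant under $b\to b^{-1}$, with
$\Xi(u)\sim e^{\pm i\pi\sigma u}$ as $\Re u\to\pm\infty$ in horizontal strips. For
$|\Im u|<3\eta$ it has no zeros, and its poles are exactly $\pm\Upsilon$. It satisfies
\begin{gather}
\Xi(u+i\eta)\,\Xi(u-i\eta)D_\sigma(u)=1,\qquad
\Xi(u+i\de)\,\Xi(u-i\de)D_\sigma(u)=-\lambda(u),\label{Xi1}\\
d(u)\,\Xi(u+ib)=e^{-2i\chi(u)}a(u)\,\Xi(u-ib),\label{Xi2}
\end{gather}
where
\[
\lambda=\frac{\cosh\vs-\cosh\theta}{\cosh\vs+\cosh\theta},\qquad
\chi=\arctan\frac{\sinh\theta}{\cosh\vs}.
\]
\end{lem}
The proof is given in Appendix~\ref{SF}.

\begin{defn}
A pair $(t,q)$ with $t\in\CT_\BC$ is \emph{admissible} if {\rm(iii)} holds on $\BR$, and
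$p=q/\Xi^N$ is holomorphic near the strip $|\Im u|\leq b$ and tends to non--zero limits
$c_\pm$ at its two ends, uniformly in the strip.
\end{defn}

For $b<1$ every solution of \rf{cond} is admissible. Define $g$ by $g(0)=0$ and
\[
g'(u)=-\frac{\pi}{4b^2}\int_\BR\frac{\chi(x)\,dx}{\cosh^2\frac{\pi}{2b}(u-x)} .
\]
The function $\chi$ is holomorphic for $|\Im u|<\eta$ and tends to $\pm\frac\pi2$
exponentially. Shifting the contour shows that $g$ is holomorphic for $|\Im u|<\eta+b$, that
$g(u+ib)-g(u-ib)=-2i\chi(u)$, and that $g(u)\pm\frac{\pi u}{2b}$ has a limit as
$\Re u\to\pm\infty$. Moreover $g$ is real on $\BR$.

\begin{lem}\label{gauge}
In terms of $\psi=e^{Ng}p$, the Baxter equation reads
\begin{equation}\label{bax}
\psi(u+ib)+\psi(u-ib)=t(u)\,v(u)^N\psi(u).
\end{equation}
Here $v$ is holomorphic for $|\Im u|\leq\frac b2$, positive on $\BR$, and
$v\sim e^{\pi bs}e^{\mp\pi bu}$ as $\Re u\to\pm\infty$.
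\end{lem}
\begin{proof}
Let $F=\Xi e^{-g}$. By \rf{Xi2} we have $d(u)F(u+ib)=a(u)F(u-ib)$. Calling this function
$F(u)/v(u)$ gives \rf{bax}. For $|\Im u|\leq\frac b2$ the zeros of $d(u)$ cancel the poles of
$\Xi(u+ib)$ exactly, so $v$ has neither zeros nor poles there. Its asymptotics follow from
those of $\Xi$ and $g$. Finally,
\[
v(u+\tfrac{ib}2)\,v(u-\tfrac{ib}2)=\frac{1}{d(u-\frac{ib}2)\,a(u+\frac{ib}2)}
=\frac{e^{2\pi bs}}{4\cosh\pi b(u+s)\cosh\pi b(u-s)} .
\]
Hence $f=v/v^*$ satisfies $f(u+\frac{ib}2)f(u-\frac{ib}2)=1$ and tends to $1$. It extends to
a bounded entire function, so $f=1$. Thus $v$ is real on $\BR$, and therefore positive.
\end{proof}

\subsection{Classification of the solutions}

\begin{thm}\label{main}
Let $b\in(0,1)$, $s\in\BR$ and $N=2\ell+1$.
\begin{itemize}
\item[(a)] Every admissible pair satisfies all of \rf{cond} after rescaling $q$ to
$c_+=2^{-1/2}$. Then $p$ is real on $\BR$, and $t$ determines $q$.
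\item[(b)] The function $t$ is real on $\BR$ and has $N-1$ simple real zeros. The zeros of
$p$ in the strip $|\Im u|<b^{-1}$, which contains the physical strip $|\Im u|\leq\eta$, are
finite in number, real, simple, and distinct from those of $t$.
\item[(c)] Number the $N$ intervals into which the zeros of $t$ divide $\BR$ by
$k=-\ell,\dots,\ell$, from left to right. Let $n_k$ be the number of zeros of $q$ in the
$k$--th interval. For each $\bn=(n_{-\ell},\dots,n_\ell)\in(\BZ^{\geq0})^N$ there is exactly
one admissible pair with $c_+=2^{-1/2}$ having these numbers.
\end{itemize}
\end{thm}
The proof is completed in Section~\ref{DUAL}.

\section{An oscillation theorem}\label{OSC}

The idea is to replace $v^N$ in \rf{bax} by an arbitrary positive weight $V$. It is hard to
find $(t,\psi)$ from $V$, but easy to find $V$ from $(t,\psi)$. This will show that the
solutions with given node numbers, for all weights together, form a connected space.
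We shall see that this space is a covering of the convex set of weights.
Throughout this section $b>0$ is arbitrary.

\subsection{Integral form of the Baxter equation}

Write $z=e^{\pi x/b}$, $\zeta=e^{\pi u/b}$ and $\varpi(x)=z^{N/2}+z^{-N/2}$. We use three
sets of real continuous functions on $\BR$, each with its weighted supremum norm:
\begin{align*}
\CE&=\{\psi:\ \varpi\psi\text{ has finite limits $c_\pm(\psi)$ at }\pm\infty\},\\
\CF&=\{P:\ \varpi(x)\cosh(\pi bx)P(x)\text{ is bounded}\},\\
\CV&=\{V:\ \cosh^N(\pi bx)V(x)\text{ lies between two positive constants}\}.
\end{align*}
If $(V,t,\psi)\in\CV\times\CT\times\CE$, then $tV\psi\in\CF$. For $P\in\CF$ and $|\Im u|<b$ put
\[
\langle f\rangle_P=\int_\BR P(x)z^{1/2}f(z)\,dx,\qquad
GP(u)=\int_\BR\frac{P(x)\,dx}{4b\cosh\frac{\pi}{2b}(u-x)}
=\frac{\zeta^{1/2}}{2b}\Big\langle\frac1{\zeta+z}\Big\rangle_P .
\]
Let $\CF_0\subset\CF$ be defined by the $N-1$ conditions $\langle z^k\rangle_P=0$,
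$-\ell\leq k<\ell$. For $P\in\CF_0$, summing a finite geometric series gives
\begin{equation}\label{Gk}
GP(u)=\frac{\zeta^{1/2}}{2b}\Big\langle\frac{(-z/\zeta)^k}{\zeta+z}\Big\rangle_P,
\qquad |k|\leq\ell .
\end{equation}
The cases $k=\pm\ell$ show that on $\BR$ we have $GP=\CK P$, where
\[
\CK P=\frac{(-1)^\ell}{2b\,\varpi}\Big\langle\frac{\zeta z^\ell+z^{-\ell}}{\zeta+z}\Big\rangle_P .
\]
This kernel is continuous in $\zeta\in[0,\infty]$ and bounded by $z^\ell+z^{-\ell-1}$. By the
Arzel\`a--Ascoli theorem, $\CK:\CF\to\CE$ is compact. We also have
\begin{equation}\label{cpm}
2b\,c_+(\CK P)=(-1)^\ell\langle z^\ell\rangle_P,\qquad
2b\,c_-(\CK P)=(-1)^\ell\langle z^{-\ell-1}\rangle_P .
\end{equation}

\begin{defn}
A \emph{solution} is a triple $(V,t,\psi)\in\CV\times\CT\times\CE$ with $\psi\neq0$, such that
$P=tV\psi$ belongs to $\CF_0$ and $\psi=GP$. It is \emph{regular} if $c_+(\psi)c_-(\psi)\neq0$.
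\end{defn}

\begin{lem}\label{sym}
Let $P_1,P_2\in\CF_0$. Suppose that $P_1\,GP_2-P_2\,GP_1=hw$, where $h\in\CT$ and $w\neq0$ is
continuous and non--negative. Then $h=0$.
\end{lem}
\begin{proof}
By \rf{Gk}, for $|k|\leq\ell$,
\[
\int z^{2k}P_1\,GP_2\,dx=\frac{(-1)^k}{2b}\iint P_1(x)P_2(x')\,
\frac{(zz')^{k+1/2}}{z+z'}\,dx\,dx' .
\]
The right hand side converges absolutely and is symmetric in $P_1,P_2$. Hence
$\int z^{2k}hw\,dx=0$. A non--zero $h$ changes sign at no more than $2\ell$ points $z_i$. The
function $z^{-2\ell}\prod_i(z^2-z_i^2)$ is a combination of these $z^{2k}$, and its product
with $hw$ has constant sign. This is a contradiction.
\end{proof}

\subsection{Counting the zeros}

\begin{lem}\label{count}
Let $0\neq P\in\CF_0$. Let $R(z)$ be a real polynomial of degree $n$ with $R(0)\neq0$ and
$RP\geq0$. Then $GP$ has at most $n-2\ell$ zeros in $|\Im u|<b$, counted with multiplicity.
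If it has exactly $n-2\ell$, then $c_\pm(GP)\neq0$, and $(-1)^\ell c_+(GP)$ has the sign of
the leading coefficient $R_n$.
\end{lem}
\begin{proof}
Take any list $u_1,\dots,u_m$ of zeros that is invariant under conjugation. The polynomial
$\Pi(z)=\prod_j(z+e^{\pi u_j/b})$ is positive for $z\geq0$. We have
$\langle(z+e^{\pi u_j/b})^{-l}\rangle_P=0$ for $l$ up to the multiplicity of $u_j$.
Partial fractions and $P\in\CF_0$ now give
\begin{equation}\label{orth}
\big\langle B/(z^\ell\Pi)\big\rangle_P=0\quad\text{for all polynomials $B$ with }\deg B<2\ell+m.
\end{equation}
Since $\langle R/(z^\ell\Pi)\rangle_P>0$, we get $n\geq2\ell+m$. If equality holds, \rf{orth} yields
\[
0<\Big\langle\frac{R}{z^\ell\Pi}\Big\rangle_P=R_n\langle z^\ell\rangle_P,\qquad
0<\Big\langle\frac{R}{z^{\ell+1}\Pi}\Big\rangle_P=\frac{R(0)}{\Pi(0)}\langle z^{-\ell-1}\rangle_P .
\]
It remains to use \rf{cpm}.
\end{proof}

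\begin{propn}\label{zeros}
A solution is regular if and only if $\psi$ changes sign finitely often. In that case $t$
has $2\ell$ simple real zeros, and all zeros of $\psi$ in $|\Im u|<b$ are real, simple and
distinct from those of $t$.
\end{propn}
\begin{proof}
A regular $\psi$ is analytic and has no zeros near $\pm\infty$, so it changes sign finitely
often. Conversely, let $\psi$, $t$ and $P$ change sign $M$, $M'$ and $n$ times, and let $m$ be the
number of zeros of $\psi$ in the strip. Lemma~\ref{count} gives
\[
M\leq m\leq n-2\ell\leq M+M'-2\ell\leq M .
\]
Equality holds throughout. With the last part of Lemma~\ref{count}, this proves every claim.
\end{proof}

A regular solution thus has a \emph{type} $\bn\in(\BZ^{\geq0})^N$, defined as in
Theorem~\ref{main}(c). We put $M=\sum_kn_k$. The zeros of $\psi$ will be denoted by
$x_1<\dots<x_M$ and those of $t$ by $\tau_1<\dots<\tau_{2\ell}$.

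\begin{lem}\label{stab}
The regular solutions of type $\bn$ form an open and closed subset of the set of all solutions.
If $(V,t,\psi)$ is regular, then in every solution $(V,t,\psi_1)$ the function $\psi_1$ is
proportional to $\psi$.
\end{lem}
\begin{proof}
When solutions converge, the functions $\psi=GP$ converge both in $\CE$ and locally uniformly
in the strip. Near a regular solution there are therefore no new zeros at infinity, and the
simple zeros of $\psi$ and $t$ move continuously. This proves openness. A limit of solutions
of type $\bn$ changes sign at most $M$ times. It is regular by Proposition~\ref{zeros}, and of
type $\bn$ by openness.

If $\psi$ and $\psi_1$ were independent, the connected family
$\psi\cos\alpha+\psi_1\sin\alpha$ would consist of regular solutions. But $c_+$ vanishes on
one of its members.
\end{proof}

\subsection{Existence and uniqueness}

\begin{thm}\label{klein}
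For every $V\in\CV$ and every $\bn\in(\BZ^{\geq0})^N$ there is exactly one regular solution
$(V,t,\psi)$ of type $\bn$ with $c_+(\psi)=1$.
\end{thm}
\begin{proof}
Let $\CX$ be the set of regular solutions of type $\bn$ with $c_+=1$, and let
${\rm pr}:\CX\to\CV$ be the projection.

\emph{Step 1: ${\rm pr}$ is a local homeomorphism.}
By Lemma~\ref{stab}, $\CX$ is open in the zero set of the smooth map
\[
(V,t,\psi)\mapsto\big(\psi-\CK(tV\psi),\ (\langle z^k\rangle_{tV\psi})_{-\ell\leq k<\ell},\
c_+(\psi)-1\big)\in\CE\times\BR^N .
\]
Its derivative in $(t,\psi)$ is Fredholm of index zero, since $\CK$ is compact and
$\dim\CT=N$. Let $(\dot t,\dot\psi)$ be in the kernel. Then
$\dot P=\dot tV\psi+tV\dot\psi$ lies in $\CF_0$, $\dot\psi=G\dot P$, and
$\dot P\psi-P\dot\psi=\dot t\,V\psi^2$. Lemma~\ref{sym} gives $\dot t=0$.
Lemma~\ref{stab} and $c_+(\dot\psi)=0$ then give $\dot\psi=0$. The implicit function theorem
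applies.

\emph{Step 2: ${\rm pr}$ is proper.}
Given a point of $\CX$, let $R(z)$ be the monic polynomial of degree $2\ell+M$ vanishing at
the zeros of $P$. Put $\Pi=\prod_j(z+e^{\pi x_j/b})$ and $f=R/(z^\ell\Pi)$. Applying \rf{orth}
to $(f(z)-f(-\zeta))/(z+\zeta)$ we find $f(-\zeta)\psi(u)=G(fP)(u)$. The product $fP$ has
constant sign. Therefore $\phi(x)=|f(-z)\psi(x)|$ is continuous and positive, and
$\phi=G(U\phi)$, where
\[
U=|t|\,V\,\Big|\frac{f(z)}{f(-z)}\Big|
=|t|\,V\prod_{j=1}^M\tanh^2\frac{\pi(x-x_j)}{2b}
\prod_{k=1}^{2\ell}\Big|\tanh\frac{\pi(x-\tau_k)}{2b}\Big| .
\]
Evaluating $\phi=G(U\phi)$ at the minimum of $\phi$ on $[0,1]$ gives
\[
\int_0^1U\,dx\leq4b\cosh\frac{\pi}{2b}.
\]
Now regard $t$, $x_j$ and $\tau_k$ as independent variables. The integral $\int_0^1(U/V)\,dx$ is
continuous and positive on the compact set $\{\|t\|=1\}\times[-\infty,\infty]^{M+2\ell}$. Hence
$\|t\|\leq C/\min_{[0,1]}V$, with $C$ depending only on $b$, $N$ and $M$.

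Let $(V_i,t_i,\psi_i)\in\CX$ with $V_i\to V\in\CV$. Along a subsequence $t_i$ converges, and so
does $\psi_i/\|\psi_i\|$ by compactness of $\CK$. The limit is a solution. By
Lemma~\ref{stab} it is regular of type $\bn$. In particular its $c_+$ is non--zero, so that
the subsequence converges in $\CX$.

\emph{Step 3: $\CX$ is non--empty and connected.}
Put $n=M+2\ell$. The configurations $\by=(x_j,\tau_k)\in\BR^n$ of type $\bn$ form a convex set.
For bounded continuous $\rho$ define
\[
P=\frac{(-1)^\ell\rho(x)}{\varpi(x)\cosh\pi bx}\prod_{i=1}^n\tanh\frac{\pi(x-y_i)}{2b},\qquad
\Lambda_\by\rho=\Big(\big\langle z^l/(z^\ell\Pi)\big\rangle_P\Big)_{0\leq l<n}\in\BR^n,
\]
with $\Pi$ as in Step 2. By partial fractions, $\Lambda_\by\rho=0$ means that $P\in\CF_0$ and
$GP(x_j)=0$ for all $j$.

The product of the $n$ hyperbolic tangents with a non--zero polynomial in $z$ of degree less than
$n$ takes both signs. So the image under $\Lambda_\by$ of the convex cone $\{\inf\rho>0\}$ lies
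in no closed half--space, and is all of $\BR^n$. Consequently the set
\[
\CY=\{(\by,\rho):\ \inf\rho>0,\ \Lambda_\by\rho=0\}
\]
has non--empty convex fibres over the configurations. It has continuous local sections, because
$\Lambda_\by$ is surjective and norm continuous in $\by$. Thus $\CY$ is connected.

Let $(\by,\rho)\in\CY$ and $\psi=GP$. By Lemma~\ref{count}, the $x_j$ are simple zeros of $\psi$,
there are no others, $c_+(\psi)>0$ and $c_-(\psi)\neq0$. For $\kappa>0$ set
\[
t=(-1)^\ell\kappa\prod_{k=1}^{2\ell}\sinh\pi b(x-\tau_k),\qquad V=\frac{P}{t\psi}.
\]
All zeros cancel in $V$, and $V\in\CV$. The function
$\varpi\psi/\prod_j\tanh\frac{\pi}{2b}(x-x_j)$ does not vanish on $[-\infty,\infty]$. It depends
continuously on $(\by,\rho)$ in the supremum norm, as one sees by using Cauchy's formula near
the $x_j$. Hence $(\by,\rho,\kappa)\mapsto(V,t,\psi/c_+(\psi))$ is a continuous map
$\CY\times\BR_{>0}\to\CX$. It is onto by Proposition~\ref{zeros} and the sign statement in
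Lemma~\ref{count}.

By Steps 1 and 2, ${\rm pr}$ is a covering. Its base is convex, and its total space is non--empty
and connected. It is therefore a homeomorphism.
\end{proof}

\section{Self--duality and the lattice spectrum}\label{DUAL}

\subsection{Admissible pairs as regular solutions}\label{ADM}

Let $(t,q)$ be admissible, $V=v^N$ and $P=tV\psi$. Integrate $\psi(u')/\sinh\frac{\pi}{2b}(u'-u)$
and $\psi(u')e^{\pi(2k+1)u'/2b}$, $-\ell\leq k<\ell$, around the strip $|\Im u'|\leq b$.
By \rf{bax} this gives $\psi=GP$ and $\Re P,\Im P\in\CF_0$. Since
\[
\Im P\,\Re\psi-\Re P\,\Im\psi=(\Im t)\,V|\psi|^2,
\]
Lemma~\ref{sym} shows that $t$ is real. For generic $\alpha$, the triple
$(V,t,\Re(e^{i\alpha}\psi))$ is a regular solution. By Lemma~\ref{stab}, $\psi$ is real up to a
constant factor and is determined by $t$ up to scale.

Conversely, let $(v^N,t,\psi)$ be a regular solution. By \rf{Gk}, $e^{\pm\pi Nu/2b}\psi\to c_\pm(\psi)$
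uniformly in closed substrips of $|\Im u|<b$. Thus $P$ is holomorphic for $|\Im u|\leq\frac b4$ and
decays there as it does on $\BR$. Shift the contour in \rf{Gk} by $\pm\frac{ib}4$. This
continues $\psi$, together with its asymptotics, beyond $|\Im u|\leq b$, and a residue
calculation gives \rf{bax}.

Up to scale, admissible pairs are therefore the same as regular solutions with $V=v^N$. This holds
for every $b>0$. In view of Proposition~\ref{zeros} and Theorem~\ref{klein}, two things remain
to be done for Theorem~\ref{main}. We must verify \rf{cond}, and we must widen the strip from
$|\Im u|<b$ to $|\Im u|<b^{-1}$.

\subsection{Quantum Wronskian and dual Baxter equation}

Let $b<1$ and let $(t,q)$ be admissible. The Baxter equation continues $q$ to $\BC$. Each upward
step divides by $d(u)^N$, whose zeros with $\Im u>0$ lie at $u+ib=-s+i(\eta+mb^{-1})$, $m\geq0$.
The downward steps are symmetric. This gives (i), so $p$ is holomorphic for $|\Im u|<3\eta$.

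For $x=\Re u\to\pm\infty$ the function $f=e^{\mp i\pi N\sigma u}q$ satisfies, since $N$ is odd,
\begin{equation}\label{step}
f(u+ib)=\big(1+O(e^{-2\pi b|x|})\big)f(u-ib)+O(e^{-\pi b|x|})f(u),
\end{equation}
uniformly in $\Im u$. In a closed subsector only $O(|x|)$ steps are needed, and (ii) follows.

That (iv) follows from the other conditions is noted in \cite{T}, where the argument is attributed
to F.~Smirnov. We include a proof. Let $W$ be the left hand side of (iv). The function
$e^{\pi u/b}q(u-ib^{-1})$ also solves (iii). Eliminating $t$ between the two equations gives
\[
\cosh^N\pi b(u+\sigma)\;W(u+\tfrac{ib}2)=\cosh^N\pi b(u-\sigma)\;W(u-\tfrac{ib}2).
\]
So $WD_\sigma^N$ is $ib$--periodic. By \rf{Xi1} it is the left hand side of
\begin{equation}\label{wr}
p(u+i\eta)\,p(u-i\eta)-\lambda(u)^Np(u+i\de)\,p(u-i\de)=1 .
\end{equation}
It is holomorphic for $|\Im u|\leq\frac b2$ and tends to $2c_\pm^2$, hence it is constant.
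With $c_+=2^{-1/2}$ we obtain \rf{wr}, which is (iv).

Let $\tilde a,\tilde d$ be obtained from $a,d$ by $b\to b^{-1}$, and put
\[
q_1(u)=\tilde a(u)^Nq(u-ib^{-1})+\tilde d(u)^Nq(u+ib^{-1}).
\]
The functions $\tilde a,\tilde d$ change sign under $u\to u+ib$, and $a,d$ do so under
$u\to u+ib^{-1}$. Thus $q_1$ solves (iii). It is holomorphic for $|\Im u|<\eta$, where the
zeros of $\tilde a,\tilde d$ cancel the poles allowed by (i). The leading terms of its two summands
cancel as in \rf{step}, so $q_1/q=o(e^{\pi N|x|/b})$.

Let $\psi_1=e^{Ng}q_1/\Xi^N$. By \rf{bax}, the function $\psi_1(u+ib)\psi(u)-\psi_1(u)\psi(u+ib)$
is $ib$--periodic. It is holomorphic for $-b\leq\Im u\leq0$ and tends to zero, so it vanishes.
Therefore $\tilde t=q_1/q$ is $ib$--periodic. A pole $u_0$ of $\tilde t$ with $-b<\Im u_0\leq0$
would force $p(u_0)=p(u_0+ib)=0$, which contradicts \rf{wr} at $u=u_0+i\eta$. So $\tilde t$ is
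entire. By its growth it is a combination of $e^{2\pi ku/b}$, $|k|\leq\ell$.

We have shown that $(\tilde t,q)$ is admissible for the parameter $b^{-1}$. By
Subsection~\ref{ADM} and Proposition~\ref{zeros}, the zeros of $p$ with $|\Im u|<b^{-1}$ are real
and simple. This completes the proof of Theorem~\ref{main}.\hfill$\square$

\subsection{Node numbers as Bethe quantum numbers}\label{NLIE}

From now on all functions are regarded as functions of $\theta$, and $x=\Re\theta$. The shifts
$b$, $b^{-1}$, $\eta$, $\de$ become
\[
\ga=\frac{\pi b^2}{1+b^2}\in(0,\tfrac\pi2),\qquad\tg=\pi-\ga,\qquad\tfrac\pi2,\qquad\nu=\tfrac\pi2-\ga .
\]
Let $\theta_1<\dots<\theta_M$ be the real zeros of $p$. By Theorem~\ref{main}, the logarithm of
$p/\prod_j\tanh\frac12(\theta-\theta_j)$ is bounded and holomorphic for $|\Im\theta|\leq\frac\pi2$,
and real on $\BR$. Cauchy's formula and \rf{wr} then give the integral equation of \cite{T}:
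\begin{gather}
p(\theta)=\prod_{j=1}^M\tanh\frac{\theta-\theta_j}2\;
\exp\int_\BR\frac{L(x)\,dx}{2\pi\cosh(\theta-x)},\label{P}\\
L=\log(1+Y),\qquad Y(x)=Y_0(x)\prod_{j=1}^MS(x-\theta_j)\;e^{K*L(x)}.\label{I}
\end{gather}
Here $Y_0=\lambda^N$, and $L$ is real and bounded. We have used the notation
\[
S=\frac{\cosh x-\sin\ga}{\cosh x+\sin\ga},\qquad
K=\frac1\pi\,\frac{\sin\ga\cosh x}{\sinh^2x+\sin^2\ga},\qquad
\tilde K=\frac1\pi\,\frac{\sin\ga\sinh x}{\sinh^2x+\cos^2\ga}.
\]
Note that $0<S<1$, $K>0$ and $\int K=1$. Formula \rf{P} implies
$\psi(x-i\ga)/\psi(x+i\ga)=(-1)^Me^{iZ(x)}$, where $Z_0=2N\chi$ and
\begin{equation}\label{Z}
Z(x)=Z_0(x)+2\sum_{j=1}^M\arctan\frac{\sinh(x-\theta_j)}{\sin\ga}+\tilde K*L(x).
\end{equation}
We call the points of $2\pi(\BZ+\frac{M+1}2)$ \emph{levels}.

\begin{propn}\label{bethe}
Let $k_j$ be the number of the interval containing $\theta_j$, so that $k_1\leq\dots\leq k_M$
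and $n_k=\#\{j:k_j=k\}$. Then
\begin{equation}\label{B}
Z(\theta_j)=2\pi I_j,\qquad I_j=k_j+j-\tfrac{M+1}2,
\end{equation}
and $\theta_j$ is the only real point where $Z$ takes this value.
\end{propn}
\begin{proof}
By \rf{bax}, $Z(x)$ is a level precisely at the $N+M-1$ real zeros of $t\psi$. Since $\tilde K$ is
odd and $L$ has limits, $Z(\pm\infty)=\pm\pi(N+M)$. There are $N+M-1$ levels strictly between these
values. Each is therefore attained once, and they are attained in increasing order. So
$Z=2\pi(l-\frac{N+M}2)$ at the $l$--th zero of $t\psi$. For $\theta_j$ we have $l=j+k_j+\ell$.
\end{proof}

\section{Continuum sinh--Gordon model}\label{CONT}

\subsection{Classification of the solutions}

Let $r>0$ be the product of the mass and the circumference. Put
$E(\theta)=\exp\big(-\frac{r\cosh\theta}{2\sin\ga}\big)$. The following is Definition~1 of \cite{T},
with the meaning of the asymptotic condition made precise.

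\begin{defn}
Let $\CQ_r$ be the set of entire functions $Q=Ep$ such that
\begin{equation}\label{W}
Q(\theta+\tfrac{i\pi}2)\,Q(\theta-\tfrac{i\pi}2)-Q(\theta+i\nu)\,Q(\theta-i\nu)=1,
\end{equation}
and such that $p\to1$ as $x\to+\infty$ and $p\to\pm1$ as $x\to-\infty$, uniformly for
$|\Im\theta|\leq\frac\pi2$.
\end{defn}

In this section \rf{P}--\rf{B} are understood with $Y_0=e^{-r\cosh x}$ and $Z_0=r\sinh x$.

\begin{thm}\label{cont}
Let $r>0$.
\begin{itemize}
\item[(a)] Every $Q\in\CQ_r$ is real on $\BR$, and its zeros in $|\Im\theta|\leq\tg$ are real and
simple. It satisfies \rf{P}--\rf{B} with some $M\geq0$ and integers $k_1\leq\dots\leq k_M$.
\item[(b)] For any integers $k_1\leq\dots\leq k_M$, the system \rf{I}--\rf{B} has exactly one solution
with $\bth=(\theta_j)\in\BR^M$ and $L$ real and bounded. It is smooth in $r$, and through \rf{P}
it defines an element $Q_\bk\in\CQ_r$.
\end{itemize}
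Thus $\bk\mapsto Q_\bk$ is a bijection from the finite multisets of integers onto $\CQ_r$.
\end{thm}

\subsection{Preliminaries}\label{PRE}

For $\beta\in\{\ga,\tg\}$ put $T_\beta(\theta)=(Q(\theta+i\beta)+Q(\theta-i\beta))/Q(\theta)$, and
let $T=T_\ga$. Subtracting two copies of \rf{W} whose arguments differ by $i\beta$ shows that
$T_\beta$ has period $i(\pi-\beta)$. Relation \rf{W} also gives
\[
T_\beta(\theta)=Q(\theta+i\beta)Q(\theta-i\pi)-Q(\theta-i\beta)Q(\theta+2i\beta-i\pi).
\]
So $T_\beta$ is entire for $Q\in\CQ_r$, cf.~\cite{Za,T}.

Next we solve \rf{I} for arbitrary $\bth\in\BR^M$, cf.~\cite{FKS} and \cite[Proposition~2]{T}.
Let $A_r=-\log(1-e^{-r})$. A bounded real solution satisfies $e^{\sup L}\leq1+e^{-r}e^{\sup L}$, hence
$0\leq L\leq A_r$. The map $L\mapsto\log(1+Y)$ preserves this set of functions, and its Lipschitz
constant there is at most $1-e^{-A_r}=e^{-r}$. So there is a unique bounded solution $L_\bth$. It is
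smooth in $(\bth,r)$, and its $\bth$--derivatives are uniformly bounded for $r\geq1$.

Define $p_\bth$ by \rf{P}. Then $Y=e^{-r\cosh\theta}p_\bth(\theta+i\nu)p_\bth(\theta-i\nu)$, so $L_\bth$ is
holomorphic and rapidly decreasing in a thin strip. Shifting the contour continues $p_\bth$ beyond
$|\Im\theta|\leq\frac\pi2$, with limits $1$ and $(-1)^M$. It also gives
\begin{equation}\label{Wp}
p(\theta+\tfrac{i\pi}2)\,p(\theta-\tfrac{i\pi}2)=1+e^{-r\cosh\theta}p(\theta+i\nu)\,p(\theta-i\nu),
\end{equation}
which is \rf{W} for $Q_\bth=Ep_\bth$. Since $p_\bth$ has no zeros with $0<|\Im\theta|\leq\frac\pi2$,
this relation continues it holomorphically to $|\Im\theta|<\pi$, in steps of size $\ga$. The
corresponding $T$ is meromorphic and $i\tg$--periodic. In the period strip
$|\Im\theta|\leq\frac\tg2$ it can have poles only at the $\theta_j$.

We need two further facts, proved in Appendices~\ref{AS} and~\ref{VAN}. A dot denotes a directional
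derivative in $\bth$.

\begin{lem}\label{tail}
Let $Ep\in\CQ_r$ or $p=p_\bth$, and let $\ve>0$. As $x\to\pm\infty$, uniformly for
$|\Im\theta|\leq\pi-\ve$, the function $\log(p/p(\pm\infty))$ has the form
${\rm const}\cdot e^{\mp\theta}+O(e^{-3|x|})$. The same is true for $\dot p_\bth/p_\bth$.
\end{lem}

\begin{lem}\label{vanish}
Let $J$ be holomorphic near $-\ga\leq\Im\theta\leq0$, with $J(x-i\ga)=-\overline{J(x)}$. Let $H$ be entire,
$i\tg$--periodic and real on $\BR$. Suppose that $2\Re J=Hw$ on $\BR$, where $w\neq0$ is
real--analytic and non--negative. Suppose also that, as $x\to\pm\infty$,
\begin{align*}
J(\theta)&=E(\theta)E(\theta+i\ga)\,e^{\mp\theta}\,(j_\pm+o(1)),&&-\ga\leq\Im\theta\leq0,\\
H(\theta)&=O\big(e^{-|x|}\,|E(\theta+i\ga)/E(\theta)|\big),&&0\leq\Im\theta\leq\tg/2,
\end{align*}
uniformly, with constants $j_\pm\in\BC$. Then $J=0$.
\end{lem}

\subsection{Reality of the zeros}

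We prove part (a) of Theorem~\ref{cont}. Let $Q\in\CQ_r$, $f=Q^*/Q$ and
\[
J=i\big(Q^*(\theta+i\ga)Q(\theta)-Q^*(\theta)Q(\theta+i\ga)\big),\qquad H=i(T^*-T).
\]
Then $J(x-i\ga)=-\overline{J(x)}$ and $2\Re J=H|Q|^2$. With superscripts $\pm$ denoting shifts by $\pm i\ga$,
\begin{equation}\label{JH}
J=iQQ^+(f^+-f),\qquad H=i\,\frac{Q^+(f^+-f)+Q^-(f^--f)}{fQ}.
\end{equation}
We have $|E^-|\leq|E^+|$ for $0\leq\Im\theta\leq\pi$, and $\ga+\frac\tg2<\pi$. So Lemma~\ref{tail}
provides the estimates required in Lemma~\ref{vanish}. Hence $J=0$, and $f$ is $i\ga$--periodic.
By \rf{W}, $Q$ and $Q^+$ have no common zero, so $f$ is entire. It tends to $1$, and therefore $Q^*=Q$.

Now fix $\beta\in\{\ga,\tg\}$, and let $X$ be large with $r\sinh X\in2\pi\BZ$. We first count the zeros
of $T_\beta$. For $\theta=\pm X+iy$ with $0\leq y\leq\frac{\pi-\beta}2$, Lemma~\ref{tail} gives
\[
T_\beta(\theta)=\frac{E(\theta+i\beta)}{E(\theta)}\big(1+e^{ir\sinh\theta}+o(1)\big).
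\]
For $y\leq e^{-2X/3}$ the phase of $e^{ir\sinh\theta}$ is $o(1)$, and for larger $y$ its modulus is $o(1)$.
The bracket thus has argument $o(1)$. At $x=X$ the argument of the first factor increases along the
segment by
\[
-\frac{r\sinh X}{2\sin\ga}\Big[\sin(y+\beta)-\sin y\Big]_{y=0}^{y=(\pi-\beta)/2}=\frac r2\sinh X .
\]
The other three vertical half--sides of the period rectangle contribute the same amount, and the
horizontal sides cancel. So $T_\beta$ has $n_T=\frac r\pi\sinh X$ zeros per period with $|x|<X$.

By Lemma~\ref{tail}, $Q$ has finitely many zeros in $|\Im\theta|\leq\beta$. Let $m$ of them lie in the open
strip and $\kappa$ on the upper boundary. Write $Q(x+i\beta)=A(x)e^{i\Theta(x)}$ with real--analytic $A$ and $\Theta$.
The argument principle, with boundary zeros counted one half, gives
\[
\Theta(-X)-\Theta(X)=\pi(n_T+m+\kappa)+o(1),\qquad\Theta(\pm X)\in\pi\BZ+o(1).
\]
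Hence $\cos\Theta$ has at least $n_T+m+\kappa$ distinct zeros in $(-X,X)$. But $2A\cos\Theta=T_\beta Q$ has at
most $n_T+m$ zeros there, counted with multiplicity. It follows that $\kappa=0$, that all $m$ zeros of
$Q$ are real and simple, and that $\Theta$ takes each value in $\frac\pi2+\pi\BZ$ exactly once.

The case $\beta=\tg>\frac\pi2$ proves the claim about the zeros, and \rf{P}, \rf{I} follow as in
Subsection~\ref{NLIE}. For $\beta=\ga$ we have $e^{-2i\Theta}=(-1)^Me^{iZ}$. So $Z$ passes through each level
once, in increasing order, and the $Z(\theta_j)$ are increasing levels. This is \rf{B} with
$k_1\leq\dots\leq k_M$.\hfill$\square$

\subsection{Continuation in the volume}

We prove part (b). Let $\bth\in\BR^M$ solve \rf{B} with $L=L_\bth$. The $I_j$ are distinct, so the
$\theta_j$ are distinct. For $Q=Q_\bth$, equation \rf{B} implies that $Q^++Q^-$ vanishes at each $\theta_j$.
Thus $T$ is entire, and the relation $Q^++Q^-=TQ$ continues $Q$ to an element of $\CQ_r$. By the proof
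of (a), $\theta_1<\dots<\theta_M$.

We claim that the Jacobian of \rf{B} at $\bth$ is invertible. Let $\dot\bth$ be in its kernel.
Differentiate the equations $Q(\theta_j)=0$ and $(Q^++Q^-)(\theta_j)=0$ in this direction. The result is
that $\dot Q^++\dot Q^--T\dot Q=\dot TQ$ vanishes at each $\theta_j$. So $H=\dot T$ is entire and
$i\tg$--periodic. Put $\varphi=\dot Q/Q$ and $J=\dot Q^+Q-\dot QQ^+$. Then $J(x-i\ga)=-\overline{J(x)}$,
$2\Re J=HQ^2$, and
\[
J=QQ^+(\varphi^+-\varphi),\qquad H=\frac{Q^+(\varphi^+-\varphi)+Q^-(\varphi^--\varphi)}{Q}.
\]
As after \rf{JH}, Lemmas~\ref{tail} and~\ref{vanish} give $J=0$. So $\varphi$ is $i\ga$--periodic. It has residue
$-\dot\theta_j$ at $\theta_j$ and is regular at $\theta_j+i\ga$. Hence $\dot\bth=0$.

Write \rf{B} as $r\sinh\theta_j=2\pi I_j-h_j(\bth,r)$, where $|h_j|\leq\pi M+\|\tilde K\|_1A_r$. For $r$ in a
compact subset of $(0,\infty)$ the solutions stay in a compact set. They are all non--degenerate, so their
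number is finite and independent of $r$, and they depend smoothly on $r$. The $\bth$--derivatives of $h_j$ are
bounded for $r\geq1$. For large $r$ the map $\theta_j\mapsto\operatorname{arsinh}((2\pi I_j-h_j)/r)$ is therefore
a contraction of $\BR^M$. The number of solutions is one.\hfill$\square$

\section{Continuum limit}\label{LIM}

We use the scaling found in \cite{T}.

\begin{thm}\label{limit}
Fix $b\in(0,1)$ and integers $k_1\leq\dots\leq k_M$. Let $N\to\infty$ through odd values and $s\to\infty$, in
such a way that $r_N=2N/\cosh\vs\to r\in(0,\infty)$. Let $q_N$ be the lattice solution of Theorem~\ref{main} with
$n_k=\#\{j:k_j=k\}$. Then
\[
E\,\Xi^{-N}q_N\;\longrightarrow\;Q_\bk\qquad\text{locally uniformly for }|\Im\theta|<\tfrac\pi2,
\]
and the real zeros of $q_N$ converge to those of $Q_\bk$.
\end{thm}
\begin{proof}
Consider the lattice equations \rf{P}--\rf{B}. Write $L=L_+-L_-$ for the decomposition into positive and
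negative parts. Since $Y$ has the sign of $\lambda$, $L_+$ is supported in $|x|\leq\vs$ and $L_-$ in $|x|\geq\vs$.
Below, $C$ denotes constants independent of $N$.

We use $\frac{1-y}{1+y}\leq e^{-2y}$ for $0\leq y\leq1$. For $|x|\leq\vs$ this gives
$\lambda^N\leq e^{-r_N\cosh x}$. As in Subsection~\ref{PRE} we obtain $L_+\leq A_{r_N}$, and then
\[
L_+(x)\leq Ce^{-r_N\cosh x},\qquad K*L_+(x)\leq Ce^{-|x|}.
\]
For $|x|\geq\vs$ the same inequality gives $|\lambda|^N\leq\exp(-2Ne^{-|x|})$. For large $N$ it follows that
$|Y|\leq\exp(-e^{-|x|})$ there. Hence $1+Y\geq\frac12e^{-|x|}$ and $L_-\leq|x|+1$. The kernels in
\rf{P}, \rf{I} and \rf{Z} decay exponentially, and $\vs\to\infty$. So the contributions of $L_-$ to these
equations tend to zero locally uniformly.

Next, $\lambda^N\to e^{-r\cosh x}$ and $2N\chi\to r\sinh x$ locally uniformly. Therefore
\[
\liminf_{N\to\infty}\ \pm Z(\pm X)\geq r\sinh X-\pi M-\|\tilde K\|_1A_r .
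\]
Choose $X$ such that the right hand side exceeds $2\pi\max_j|I_j|$. For large $N$, the function $Z$ takes the
value $2\pi I_j$ in $(-X,X)$. By Proposition~\ref{bethe}, $|\theta_j|<X$.

The functions $K*L_+$ have uniformly bounded derivatives. So every subsequence has a further subsequence
along which the $\theta_j$ converge and $L$ converges locally uniformly. By dominated convergence, the limit is
a bounded real solution of the continuum equations \rf{I}--\rf{B} with the same $\bk$. This solution is unique
by Theorem~\ref{cont}. Hence the whole sequence converges, and \rf{P} gives the assertion.
\end{proof}

\section{Concluding remarks --- outlook}\label{OUT}

\subsection{On the spectrum}

Combining Theorems~\ref{main}, \ref{cont} and~\ref{limit} with the criterion of \cite{BT,DKM}, we arrive at the
following statement.\\[1ex]
\noindent{\bf Main result:} \emph{For odd $N$, all $b\in(0,1)$ and all real $s$, the eigenvalues of the lattice
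sinh--Gordon transfer matrix are in bijection with the occupation numbers $(n_{-\ell},\dots,n_\ell)$ of $N$ bosonic
modes. The number $n_k$ counts the zeros of $q$ in the $k$--th interval cut out by the zeros of $t$, and $q$ has
no other zeros in the physical strip. At fixed occupation numbers the renormalized functions $q$ have a
continuum limit. Every element of $\CQ_r$ arises in this way from exactly one Fock state.}\\[1ex]
For $\bn=0$, the absence of zeros, which is the supplementary condition (v) in \cite[Section~6.2]{BT}, holds at
every finite $N$. The limit $Q_\emptyset$ is the function of \cite{Za,Lu}. For general states, the labels $k_j$
are related to the Bethe numbers in \rf{B} as the bosonic quantum numbers of \cite{BS} are.

\subsection{Remaining questions}

Theorem~\ref{limit} concerns the eigenvalues of the Q--operator. We have not constructed a limit of the Hilbert
space or of the Hamiltonian. The identification of $\CQ_r$ with the eigenstates of a continuum Hamiltonian, and
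the energy formula \cite[Conjecture~2]{T}, are therefore not proved here. Nor have we shown that the nodeless
state minimizes the lattice Hamiltonian of \cite{BT}. For even $N$ and for the modular XXZ magnet, a continuous
quasi--momentum changes the behaviour at infinity, and Section~\ref{OSC} does not apply as it stands.

\appendix

\section{Special functions}\label{SF}

We use the following properties of the quantum dilogarithm $w_b=w_{1/b}$, see \cite[Appendix~A]{BT}.
It is meromorphic, with zeros at $i(\eta+nb+mb^{-1})$, $n,m\geq0$, and poles at the opposite points. It satisfies
\[
w_b(u+\tfrac i2b^{\pm1})=2\cosh(\pi b^{\pm1}u)\,w_b(u-\tfrac i2b^{\pm1}),
\]
and $\log w_b(u)\pm\frac{i\pi}2u^2$ has a limit as $\Re u\to\pm\infty$ in horizontal strips. By definition,
$D_\sigma(u)=w_b(u+\sigma)/w_b(u-\sigma)$.

\begin{proof}[Proof of Lemma~\ref{Xi}]
Put
\[
\log\xi(u)=\int_\BR\frac{\log w_b(x)\,dx}{4\eta\cosh\frac{\pi}{2\eta}(u-x)},\qquad
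\Xi(u)=\frac{\xi(u-\sigma)}{\xi(u+\sigma)} .
\]
Shifting the contour shows that $\xi$ is holomorphic and non--zero for $|\Im u|<2\eta$, that
$\xi(u+i\eta)\xi(u-i\eta)=w_b(u)$, and that $\log\xi\pm\frac{i\pi}4u^2$ has limits. The functional equation
continues $\xi$ to $\BC$. For $|\Im u|<4\eta$ its zeros are $i(2\eta+nb+mb^{-1})$, and its poles are the
opposite points. This gives the divisor and the asymptotics of $\Xi$, and the first relation in \rf{Xi1}.

The second relation is self--dual, so we may assume $b\leq1$. Let $-\lambda_1$ denote its left hand side.
In $|\Im u|\leq\eta$ the zeros of $D_\sigma$ are $\pm(-s+inb)$, $n\geq0$. Those with $n\geq1$ cancel the poles
of $\Xi(u\pm i\de)$. So $\lambda_1/\lambda$ has neither zeros nor poles in this strip, and it tends to $1$.
The functional equation of $w_b$ gives
\begin{equation}\label{Dq}
\frac{D_\sigma(u+i\eta)}{D_\sigma(u+i\de)}=\frac{D_\sigma(u-i\de)}{D_\sigma(u-i\eta)}=-\frac{d(u)}{a(u)} .
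\end{equation}
Hence $\lambda_1(u+i\eta)\lambda_1(u-i\eta)=1$. The same relation holds for $\lambda$. Thus $\lambda_1/\lambda$
is a bounded entire function, and equals $1$.

Finally, for any $b>0$, relations \rf{Xi1} and \rf{Dq} give
\[
e^{-2i\chi(u)}=\lambda(u+i\eta)=-\Xi(u+ib^{-1})\,\Xi(u+ib)D_\sigma(u+i\eta)
=\frac{d(u)\,\Xi(u+ib)}{a(u)\,\Xi(u-ib)} .\qedhere
\]
\end{proof}

\section{Asymptotics of the continuum Q--functions}\label{AS}

\begin{proof}[Proof of Lemma~\ref{tail}]
We treat $x\to+\infty$; the other end is symmetric. Suppose that $p\to1$ uniformly for $|\Im\theta|\leq y_0$,
where $y_0\geq\frac\pi2$. The factor $e^{-r\cosh\theta}$ in \rf{Wp} decays doubly exponentially for
$|\Im\theta|\leq\frac\pi2-\ve$. So \rf{Wp} extends the limit to $|\Im\theta|\leq\min(y_0+\ga,\pi-\ve)$. After finitely
many steps we reach $\pi-\ve$. The derivative of \rf{Wp} shows in the same way that $\dot p_\bth\to0$.

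Let $h=\log p$ or $h=\dot p_\bth/p_\bth$. It is holomorphic and bounded for $x\geq X$,
$|\Im\theta|\leq\pi-\ve$, if $X$ is large. By \rf{Wp}, the function
$h_1(\theta)=h(\theta+\frac{i\pi}2)+h(\theta-\frac{i\pi}2)$ decays doubly exponentially for
$|\Im\theta|\leq\frac\pi2-\ve$. Take $|y|\leq\frac\pi2-\ve$. Apply Cauchy's formula with the kernel
$1/\sinh(\theta'-\theta)$ to the half--strip $\Re\theta'\geq X$, $|\Im\theta'-y|\leq\frac\pi2$:
\[
h(\theta)=\int_{X+iy}^{\infty+iy}\frac{h_1(\theta')\,d\theta'}{2\pi\cosh(\theta-\theta')}
+\int_{X+iy-i\pi/2}^{X+iy+i\pi/2}\frac{h(\theta')\,d\theta'}{2\pi i\sinh(\theta-\theta')} .
\]
For $x\geq X+1$ and $|\Im\theta-y|\leq\frac\pi2-\ve$, both $1/\cosh$ and $1/\sinh$ equal
$2e^{\theta'-\theta}+O(|e^{3(\theta'-\theta)}|)$ on their contours. This gives the expansion in that range.
The constants agree where two such ranges overlap, and $\ve$ is arbitrary.
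\end{proof}

\section{Proof of the vanishing lemma}\label{VAN}

\begin{proof}[Proof of Lemma~\ref{vanish}]
If $H=0$, then $J(x-i\ga)=J(x)$. So $J$ is entire and periodic, and it vanishes because it decays.
Suppose now that neither $H$ nor $J$ vanishes identically. Consider the locally absolutely continuous functions
\[
\mu(x)=\int_{-\ga}^0\log|J(x+iy)|\,dy+\int_{-\tg/2}^{\tg/2}\log|H(x+iy)|\,dy,\qquad
\Omega(X)=\mu(X)+\mu(-X)+2\pi X .
\]
By the hypotheses, the first integral is at most $-r\cosh x-\ga|x|+C$. The second is at most
$r\cosh x-\tg|x|+C$, because $H=H^*$ and $\sin(\frac\tg2+\ga)=\sin\frac\tg2$. Since $\ga+\tg=\pi$,
\begin{equation}\label{upper}
\Omega\text{ is bounded above, and }\Omega(X)\to-\infty\text{ if }j_+=0 .
\end{equation}

Write $J(x)=A(x)e^{i\Theta(x)}$ with real--analytic $A$ and $\Theta$, and put
$\Delta\Theta=\Theta(X)-\Theta(-X)$. Let $\kappa$ and $n$ be the numbers of real zeros of $J$ and $H$ in $(-X,X)$.
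By the Cauchy--Riemann equations, $\mu'(x)$ is the sum of the increments of $\arg J$ and $\arg H$ along the two
vertical segments. We apply the argument principle to the corresponding rectangles. The horizontal sides cancel
for $H$. For $J$ they contribute $-2\Delta\Theta$ and carry $2\kappa$ zeros, each counted one half. Thus, for
almost all $X$,
\[
\mu'(X)-\mu'(-X)\geq2\pi(n+\kappa)+2\Delta\Theta .
\]
Since $2A\cos\Theta=Hw$ and $w\geq0$, the function $\cos\Theta$ changes sign at most $n+\kappa$ times in $(-X,X)$.
So at most $n+\kappa$ points of $\frac\pi2+\pi\BZ$ lie strictly between $\Theta(-X)$ and $\Theta(X)$. If $\omega(X)$
denotes the distance from $\Theta(X)$ to $\frac\pi2+\pi\BZ$, this implies
$|\Delta\Theta|\leq\pi(n+\kappa+1)-\omega(X)$. We conclude that
\[
\Omega'(X)\geq2\,\omega(X)\geq0 .
\]
If $j_+=0$, this contradicts \rf{upper}. If $j_+\neq0$, then
$\Theta(X)=-\frac r2\sinh X+{\rm const}+o(1)$. In that case $\int^\infty\omega\,dX=\infty$, which contradicts
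\rf{upper} as well.
\end{proof}

\end{document}
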